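\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\Fz}{\CC[[z]]}
\newcommand{\pow}{(\omega_{\mathrm{pow}})}
\renewcommand{\Re}{\operatorname{Re}}

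\title[A Borel--Ritt theorem for differential algebras]{Sectorial extensions that respect products and derivatives: a Borel--Ritt theorem for differential algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the asymptotic Borel map, from germs of holomorphic functions on sectors around a ray onto all formal power series, has a right inverse which is a homomorphism of differential algebras and commutes with substitution into convergent power series. This right inverse can be chosen to extend multisummation and to preserve at once all Gevrey classes whose orders lie in a given set, provided the set is bounded away from zero. The proviso is necessary. Scales of ultraholomorphic classes defined by weight functions can be preserved in the same way. We also characterize the weight functions for which every partial right inverse of this kind extends to the whole class.
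\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that all formal power series can be summed, by a single rule that respects sums, products, derivatives and the growth of the coefficients. We first recall the two existing ways of turning a divergent series into a function.

The first is extension. By the Borel--Ritt theorem, every formal power series is the asymptotic expansion of a holomorphic function on a sector. In other words, the Borel map, which sends a function to its expansion, is surjective. Much work has gone into versions of this theorem that preserve a prescribed growth. The Gevrey case is classical (see \cite{Balser}). Classes defined by weight sequences were treated by J.~Schmets and M.~Valdivia \cite{SV}, V.~Thilliez \cite{Thilliez}, and A.~Lastra, S.~Malek and J.~Sanz \cite{LMS}; see \cite{Debrouwere,JSS2} for later progress. J.~Jim\'enez-Garrido, J.~Sanz and G.~Schindl \cite{JSS} obtained extension operators for the classes defined by a weight function $\tau$ with growth index $\gamma(\tau)>0$. All these operators are constructed as linear maps, for one class at a time. They respect products and derivatives only up to flat errors, so they need not send formal solutions of differential equations to solutions.

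The second way is summation. Borel summation, and more generally multisummation in a direction \cite{MR,Loday}, is a homomorphism of differential algebras. It does send formal solutions to solutions, and this is the reason for its importance \cite{Braaksma}. But it applies only to special series. One is thus led to ask whether the generality of the first method is compatible with the algebraic properties of the second. We show that it is.

Let $\cA$ be the algebra of germs at $0$ of holomorphic functions which have an asymptotic expansion on some sector bisected by the positive real axis. Let $\cB:\cA\to\Fz$ be the Borel map. A \emph{summation of all series} is a $\CC$-algebra homomorphism $S:\Fz\to\cA$ such that
\[
\cB(S\hat f)=\hat f,\qquad S\Big(\frac{d\hat f}{dz}\Big)=\frac{d}{dz}S\hat f,\qquad
S\big(F(\hat f_1,\dots,\hat f_p)\big)=F(S\hat f_1,\dots,S\hat f_p)
\]
for all $\hat f$, all convergent power series $F$, and all $\hat f_1,\dots,\hat f_p$ without constant term. Such a map sends each convergent series to its sum. It also sends every formal solution of every system of analytic ordinary differential equations to an actual solution, with no restriction on the number of equations or unknowns.

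\begin{theorem}\label{thmGevrey}
Let $\Sigma\subset(0,\infty)$. The following are equivalent.
\begin{itemize}
\item[(i)] There is a summation of all series which, for every $s\in\Sigma$, sends each Gevrey series of order $s$ to a germ with Gevrey asymptotics of order $s$.
\item[(ii)] $\inf\Sigma>0$.
\end{itemize}
In this case the summation can be chosen to agree with the multisum on every series that is multisummable in the direction $0$.
\end{theorem}

For a weight function $\tau$, let $\cF_\tau\subset\Fz$ and $\cA_\tau\subset\cA$ be the Roumieu classes of series and germs considered in \cite{JSS}. The relevant condition on $\tau$ turns out to be
\[
\pow\qquad\text{for each rational } k>0,\ \text{either } \tau(r)=O(r^k)\ \text{or}\ r^k=o(\tau(r))\ \text{as } r\to\infty.
\]
A \emph{scale} is a totally ordered family of such weights, subject to two uniformity conditions (Definition~\ref{defScale}). Any single weight with $\pow$ forms a scale. So do the weights $r^k(\log r)^b$ with $k$ bounded above, which include the Gevrey and $q$-Gevrey weights.

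\begin{theorem}\label{thmScale}
For every scale $\fS$ there is a summation $S$ of all series such that $S(\cF_\tau)\subset\cA_\tau$ for all $\tau\in\fS$.
\end{theorem}

The next result explains the role of $\pow$. Here $\cI_\tau$ is the ideal of flat germs in $\cA_\tau$; summations on subalgebras are defined in Subsection~\ref{subsSumm}.

\begin{theorem}\label{thmExt}
For a weight $\tau$ the following are equivalent.
\begin{itemize}
\item[(i)] $\tau$ satisfies $\pow$.
\item[(ii)] Every summation $R\to\cA_\tau$ on a closed subalgebra $R\subset\cF_\tau$ extends to a summation $\cF_\tau\to\cA_\tau$.
\item[(iii)] Every nonzero linear differential operator with polynomial coefficients maps $\cI_\tau$ onto $\cI_\tau$.
\end{itemize}
\end{theorem}

The closest earlier results concern the real line. K.~Reichard \cite{Reichard}, M.~Shiota \cite{Shiota} and M.~van der Put \cite{vdP} showed that the Taylor map on smooth germs in one variable has a multiplicative right inverse. M.~Aschenbrenner and L.~van den Dries \cite{AD} proved that the ordered differential field of transseries is isomorphic to a Hardy field of real analytic germs. These statements involve neither sectors nor growth classes. Corollary~\ref{corSmooth} gives the version of our results for smooth germs.

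The proofs adjoin one series at a time, as is done in those papers and in \cite{vdH}. They use Zorn's lemma, and we claim no formula for $S$ and no continuity. There are three ingredients. The first is an existence theorem for flat solutions of nonlinear systems. It refines the theorem of J.-P.~Ramis and Y.~Sibuya \cite{RS} by controlling countably many weights at once, on a sector whose opening does not depend on the equation. The second shows that a new series either satisfies no analytic differential relation over the series already summed, or satisfies one equation which implies all the others. The third handles a continuum of classes, and hence possibly infinitely many equations for the same series. It is a nonlinear version of Ingleton's proof of the non-archimedean Hahn--Banach theorem \cite{Ingleton}. The extension theorem and the optimal flat functions of \cite{JSS} are used as they stand.

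Section~\ref{secDefs} contains the definitions. Flat solutions are constructed in Section~\ref{secFlat}, and the algebraic step is carried out in Section~\ref{secAlg}. The three theorems are proved in Section~\ref{secMain}. That section ends with the application to smooth germs and with two limitations: the sector must depend on the series, and no summation commutes with $z\mapsto z^2$.

\section{Basic definitions}\label{secDefs}

We write $z=e^{-w}$ and $w=t+iy$, so that $z\to0$ means $t\to+\infty$. We put $\partial=d/dz$ and $f^{(n)}=\partial^nf$. A prime denotes the derivative with respect to $w$ or $t$. The constant term of a series, or of the expansion of a germ $f$, is denoted by $f(0)$. A germ is \emph{flat} if its expansion is $0$, and a \emph{lift} of $\hat f$ is a germ with expansion $\hat f$.

\subsection{Weight functions and ultraholomorphic classes}

A \emph{weight} is a continuous nondecreasing function $\tau:[0,\infty)\to[0,\infty)$ with the following properties: it vanishes on $[0,1]$, $\log r=o(\tau(r))$, the function $\varphi_\tau(t):=\tau(e^t)$ is convex, and
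\[
\gamma(\tau):=\sup\Big\{\gamma>0:\ \exists H>1,\ \limsup_{r\to\infty}\frac{\tau(H^\gamma r)}{\tau(r)}<H\Big\}>0 .
\]
If $\gamma(\tau)>1/K$, iteration gives constants $C,T_0$ such that
\begin{equation}\label{eqGrowth}
\varphi_\tau(t)\le C\varphi_\tau(T)e^{K(t-T)},\qquad t\ge T\ge T_0 .
\end{equation}
In particular $\tau(r)=O(r^K)$. By convexity, $\varphi_\tau'(t)\le\varphi_\tau(t+1)$ almost everywhere.

Put $T^x_p=\exp\big(\sup_{t\ge0}(pt-\varphi_\tau(t)/x)\big)$ for $x>0$ and $p\in\NN$. Then $\cF_\tau$ consists of the series $\sum a_pz^p$ with $|a_p|\le CT^x_p$ for some $C,x$. A function on a sector is \emph{of class $\tau$} if it is holomorphic and $|f^{(p)}|\le Cp!\,T^x_p$ there, for some $C,x$. The germs in $\cA$ which are of class $\tau$ on some sector form $\cA_\tau$.

These classes do not change if $\tau$ is replaced by a weight of the same order of magnitude, so we describe weights by their behaviour at infinity. For $\tau(r)=r^k$ we have $\gamma(\tau)=1/k$ and obtain the Gevrey classes of order $1/k$. In this case we write the index $k$ instead of $\tau$.

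We use three facts from \cite{JSS}.
\begin{itemize}
\item[(F1)] If $0<\gamma<\gamma(\tau)$, every element of $\cF_\tau$ is the expansion of a function of class $\tau$ on the sector $|\arg z|<\gamma\pi/2$ (Theorem 7.4).
\item[(F2)] A flat function of class $\tau$ on a sector is $O(e^{-c\tau(1/|z|)})$ there, for some $c>0$. Conversely, a holomorphic function with such a bound is flat and of class $\tau$ on proper subsectors (Lemmas 2.7 and 6.4, whose proofs apply equally to bounded sectors).
\item[(F3)] For each $\varepsilon>0$ there is a flat $g\in\cA_\tau$ which is real on the positive axis and satisfies $g(x)\ge e^{-\varepsilon\tau(1/x)}$ for small $x>0$ (Theorem 6.7 and Lemma 7.1).
\end{itemize}

\begin{definition}\label{defScale}
A \emph{scale} is a set $\fS$ of weights satisfying $\pow$ such that:
\begin{itemize}
\item[(a)] $\fS$ is totally ordered by the relation $\tau<\sigma\iff\tau=o(\sigma)$;
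\item[(b)] every subset of $\fS$ has an at most countable cofinal subset;
\item[(c)] $\inf_{\tau\in\fS}\gamma(\tau)>0$.
\end{itemize}
\end{definition}

Not every weight has $\pow$. For example, take $\varphi_\tau'(t)=\exp\int_0^tk(u)\,du$ for $t>0$, where $k(u)$ equals $1$ and $3$ alternately on intervals of sufficiently fast increasing length. Then $\pow$ fails for the exponent $2$.

\subsection{Two algebras of germs}

The elements of $\cA$ are germs at $t=+\infty$ of functions on half-strips $|y|<\beta$, where $\beta$ depends on the function. We need a second algebra in which the opening stays bounded below.

A \emph{margin} is a positive nonincreasing $C^1$ function $\eta$ on $[0,\infty)$ with $\eta'/\eta\to0$. Thus $\log\eta(t)=o(t)$. Positive constants are margins, and so are positive multiples of margins.

\begin{lemma}\label{lemMargin}
Given margins $\eta_1,\eta_2,\dots$, there is a margin $\eta$ such that, for each $n$, $\eta(t)\le\eta_n(t)$ for all large $t$.
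\end{lemma}

\begin{proof}
Choose $T_n\uparrow\infty$ such that $-\log\eta_j(t)\le t/n$ for $j\le n$ and $t\ge T_n$. Choose a continuous function $\mu$ tending to $0$ with $\mu\ge1/n$ on $[0,T_{n+1}]$ for all $n$. Put $\eta(t)=\exp(-\int_0^t\mu)$.
\end{proof}

Fix $K>0$ and put $\delta=\pi/(4K)$. Let $\cW$ be the algebra of germs of holomorphic functions which have a uniform asymptotic expansion in powers of $z$ on some domain
\[
\{t>t_0,\ |y|<\delta+\eta(t)\},\qquad \eta\ \text{a margin}.
\]
We may always shrink $\eta$ so that $K(\delta+\eta)\le\pi/3$. Then $\Re e^{Kw}\ge e^{Kt}/2$ on the domain. Restriction maps $\cW$ into $\cA$.

The letter $\cE$ stands for either $\cA$ or $\cW$. By the Borel--Ritt theorem, every series has a lift in $\cE$. Let $\cI_\tau=\cI_\tau(\cE)$ be the ideal of germs that are $O(e^{-c\varphi_\tau(t)})$, for some $c>0$, on some domain of the type defining $\cE$. By (F2), $\cI_\tau(\cA)$ is the set of flat germs in $\cA_\tau$. We also set
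\[
\cI_*=\{0\}\ \text{ if }\cE=\cA,\qquad \cI_*=\cI_K\ \text{ if }\cE=\cW .
\]

\subsection{Summations}\label{subsSumm}

We consider three operations:
\begin{itemize}
\item the derivative $\partial$;
\item the division $\Delta f=(f-f(0))/z$;
\item the substitutions $F(f_1,\dots,f_p)$, where $F\in\CC\{X_1,\dots,X_p\}$ and $f_i(0)=0$.
\end{itemize}
They act on $\Fz$ and on $\cE$, and they commute with $\cB$. For $\partial$ on $\cW$ one applies Cauchy's estimate on discs of radius $\eta(t)/8$, which costs a factor $O(e^{2t})$. The same estimate and \eqref{eqGrowth} show that $\cI_\tau$ is stable under $\partial$ and under division by $z$. Moreover, $F(f)-F(g)$ lies in the ideal generated by the $f_i-g_i$. Hence the operations act on $\cE/\cI$ whenever $\cI$ is $\{0\}$ or some $\cI_\tau$, and $z$ is not a zero divisor in $\cE/\cI$.

A unital subalgebra is \emph{closed} if it contains $z$ and is stable under the three operations. The smallest closed subalgebra of $\Fz$ is $\CC\{z\}$. We write $R\langle\hat f\rangle$ for the closed subalgebra generated by $R$ and $\hat f$.

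\begin{definition}
Let $R\subset\Fz$ be a closed subalgebra. A \emph{summation} $S:R\to\cE/\cI$ is a unital algebra homomorphism which fixes $z$, commutes with the three operations, and satisfies $\cB\circ S=\mathrm{id}$.
\end{definition}

For $R=\Fz$ and target $\cA$ this is the notion of the introduction. Indeed, there $\partial(Sz)=1$ forces $Sz=z$, and then $S$ commutes with $\Delta$.

\begin{lemma}\label{lemCanon}
The algebras $\cA_\tau$ and $\cF_\tau$ are closed. Choosing lifts of class $\tau$ defines a summation $c_\tau:\cF_\tau\to\cA/\cI_\tau$. If $\gamma(\tau)>1/K$, choosing lifts of class $\tau$ on $|\arg z|<2\delta$ defines a summation $c_\tau:\cF_\tau\to\cW/\cI_\tau$.
\end{lemma}

\begin{proof}
We check that the operations preserve the class $\tau$ on a sector of given opening, if the radius is allowed to shrink. By \cite[Subsection 2.4]{JSS}, each $T^x$ is log-convex with $T^x_0=1$, one has $T^x_{p+q}\le T^{2x}_pT^{2x}_q$, and factors $h^p$ can be absorbed by increasing $x$. This settles $\partial$, and also $\Delta f(z)=\int_0^1(\partial f)(uz)\,du$.

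Since $T^x_pT^x_q\le T^x_{p+q}$, the expression $\sum_p h^p\sup|f^{(p)}|/(p!\,T^x_p)$ is a Banach algebra norm. If $f(0)=0$, this norm is as small as we wish once $h$ and the radius are small. This settles products and substitutions. The remaining assertions follow from (F1) and (F2).
\end{proof}

Finally, for a series or a germ $f$ we put
\[
[f]_N=\Delta^Nf-(\Delta^Nf)(0)=z^{-N}(f-j^Nf),
\]
where $j^Nf$ is the part of degree at most $N$ of the expansion. Note that $[f]_N(0)=0$, and that $[f+h]_N=[f]_N+z^{-N}h$ if $h$ is flat. For tuples this notation is understood componentwise.

\section{Existence of flat solutions}\label{secFlat}

\subsection{Scalar linear equations}

In this subsection $q$ is a polynomial in $e^{w/p}$ without constant term, for some integer $p\ge1$. Its \emph{level} is the exponent $k$ of its leading term $ce^{kw}$, and is $0$ if $q=0$. We are given numbers $\Lambda>0$ and $0\le k^-<k^+\le K$, and we assume that $k\le k^-$ or $k\ge k^+$. Put
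\[
\psi(t)=M(t+e^{k^-t}),
\]
where $M$ is any number that is large enough in terms of $q$, $k^-$ and $\Lambda$.

Given $t_0\ge0$, we call a locally Lipschitz function $\chi$ on $[t_0,\infty)$ \emph{$\varepsilon$-slow} if $\chi(t_0)=0$ and $0\le\chi'\le\varepsilon e^{k^+t}$. For a closed domain $D\subset\{t\ge t_0\}$, let $X_\chi(D)$ be the Banach space of functions continuous on $D$ and holomorphic in its interior, with
\[
\|u\|_\chi=\sup_D|u|\,e^{\psi+\chi}<\infty.
\]
Thus $X_\chi(D)\subset X_0(D)$ and $\|u\|_0\le\|u\|_\chi$. The first lemma uses the classical method of progressive paths \cite{Wasow}.

\begin{lemma}\label{lemNarrow}
Let $\theta\in\RR$, and let $\beta>0$ be small enough in terms of $q$ and $\theta$. Let $\eta_\pm\le\beta$ be margins and let $t_0$ be large enough. Put
\[
Y_\pm(t)=\min\{\eta_\pm(t),\beta(t-t_0)\},\qquad D=\{t\ge t_0,\ -Y_-(t)\le y-\theta\le Y_+(t)\}.
\]
Then there are $\varepsilon>0$ and a linear operator $U$ on $X_0(D)$ with $(Ug)'-q'Ug=g$, whose norm on $X_\chi(D)$ is at most $1/\Lambda$ for every $\varepsilon$-slow $\chi$.
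\end{lemma}

\begin{proof}
After a translation we may assume $\theta=0$. For each $w\in D$ we shall choose a path $\Gamma_w\subset D$ starting at $w$, with arc length $\ell$, along which
\begin{equation}\label{eqPath}
\frac{d}{d\ell}(\Re q+\psi+\chi)\ge\Lambda .
\end{equation}
We then put
\begin{equation}\label{eqU}
Ug(w)=-e^{q(w)}\int_{\Gamma_w}e^{-q(s)}g(s)\,ds,
\end{equation}
and the norm estimate follows from $\int_0^\infty e^{-\Lambda\ell}d\ell=1/\Lambda$.

The curves $y=\pm\lambda Y_\pm(t)$, $0\le\lambda\le1$, start at the vertex $t_0$ and fill $D$. For large $t_0$ their slopes are at most $\beta\le1$ in modulus. If $q\ne0$, then $q'=kce^{kw}(1+O(e^{-t/p}))$.

\emph{Case 1: $k\le k^-$.} Follow the curve through $w$ to the right. The left side of \eqref{eqPath} is at least $\psi'/2-|q'|$, which exceeds $\Lambda$ if $M$ is large.

\emph{Case 2: $k\ge k^+$ and $\Re c\ne0$.} For small $\beta$ and large $t_0$, the derivative of $\Re q$ along these curves, oriented to the right, has the sign of $\Re c$ and modulus at least $\frac k2|\Re c|e^{kt}$. If $\Re c>0$, go to the right. If $\Re c<0$, go left to the vertex. In the latter case take $\varepsilon\le\frac k4|\Re c|$, and note that $\psi'=o(e^{kt})$.

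\emph{Case 3: $k\ge k^+$ and $\Re c=0$.} Suppose $c=i|c|$; the other sign is symmetric. Assume $k\beta\le1$. Go vertically down to the lower boundary, and then follow that boundary to the right. On the vertical part $\psi+\chi$ is constant, and
\[
\frac{d}{d\ell}\Re q=k|c|e^{kt}\big(\cos ky+O(e^{-t/p})\big).
\]
On the boundary $\psi+\chi$ increases, and
\[
\frac{d}{d\ell}\Re q=k|c|e^{kt}\Big(\frac{\sin kY_-+Y_-'\cos kY_-}{(1+Y_-'^2)^{1/2}}+O(e^{-t/p})\Big).
\]
The numerator is at least $\beta/2$ where $Y_-=\beta(t-t_0)$. Where $Y_-=\eta_-$, it is at least $k\eta_-/2$ for large $t_0$, because $\eta_-'/\eta_-\to0$. Since $\log\eta_-=o(t)$, we obtain \eqref{eqPath} for large $t_0$.

In Case 3, and in Case 2 with $\Re c<0$, all paths have the same end. In the remaining cases \eqref{eqPath} shows that $e^{-q}g\to0$ uniformly in $D$ as $t\to\infty$. Hence, by Cauchy's theorem, $e^{-q}Ug$ is always a primitive of $e^{-q}g$.
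\end{proof}

On a sector of fixed opening the equation may have no small solution. The obstruction is finite dimensional, and it can be removed at the price of an error in $\cI_K$.

\begin{lemma}\label{lemWide}
Let $\eta$ be a margin bounded by a sufficiently small constant, let $t_0$ be large enough, and put $D=\{t\ge t_0,\ |y|\le\delta+\eta(t)\}$. Then there are $\varepsilon>0$ and a linear operator $U$ on $X_0(D)$ such that $(Ug)'-q'Ug-g\in\cI_K(\cW)$ for all $g$, and whose norm on $X_\chi(D)$ is at most $3/\Lambda$ for every $\varepsilon$-slow $\chi$.
\end{lemma}

\begin{proof}
By compactness of $[-\delta,\delta]$, there are domains $D_1,\dots,D_L\subset D$ as in Lemma~\ref{lemNarrow} which cover $D$ up to a bounded set. For $\theta=\pm\delta$ we use $\eta$ as the outer margin, and all other margins are constants. Let $U_l$ be the corresponding operators. For $g\in X_0(D)$ we have, on $D_l$,
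\[
U_lg(w)=e^{q(w)}\Big(\int_{t_0}^we^{-q}g\,ds+m_l(g)\Big),
\]
where $m_l$ is a bounded linear functional. By \eqref{eqU}, $m_l(g)$ is an absolutely convergent integral along a fixed path. Put $m(g)=(m_l(g)-m_1(g))_l\in\CC^L$. If $m(g)=0$, the right side above defines a single solution $Vg$ on $D$, which equals $U_lg$ on each $D_l$.

For $\lambda>0$ let $E_\lambda=\exp(-\lambda e^{Kw})$, so that $|E_\lambda|\le\exp(-\lambda e^{Kt}/2)$ on $D$. Let $Z$ be the span of all products $E_\lambda g$ with $\lambda>0$ and $g\in X_0(D)$. By dominated convergence, $m(E_\lambda g)\to m(g)$ as $\lambda\to0$. Thus $m(Z)$ is dense in the finite dimensional space $m(X_0(D))$, and so equals it. Composing $m$ with a linear section into $Z$, we get an operator $\Pi$ of finite rank with
\[
m(g-\Pi g)=0,\qquad|\Pi g|\le C\|g\|_0\exp(-\psi-\lambda_0e^{Kt})
\]
for some $\lambda_0>0$.

Define $\chi_1$ by $\chi_1(t_0)=0$ and $\chi_1'=2\varepsilon e^{k^+t}$. Take $\varepsilon$ so small that $\chi_1\le\lambda_0e^{Kt}$ and that Lemma~\ref{lemNarrow} applies to $\chi_1$ on every $D_l$. Then $|U_l\Pi g|\le C\|g\|_0e^{-\psi-\chi_1}$. Every $\varepsilon$-slow $\chi$ satisfies $\chi\le\chi_1/2$. Therefore $v=V(g-\Pi g)$ satisfies
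\[
|v|\,e^{\psi+\chi}\le\big(\Lambda^{-1}+Ce^{-\chi_1/2}\big)\|g\|_\chi\quad\text{on }D,
\]
with $C$ independent of $\chi$. On the bounded set not covered by the $D_l$, this is arranged by increasing $C$.

Now $|1-E_\lambda|\le2$, and $1-E_\lambda\to0$ uniformly on bounded sets as $\lambda\to0$. So $Ug:=(1-E_\lambda)v$ has the required norm for a fixed small $\lambda$. Finally,
\[
(Ug)'-q'Ug-g=-\Pi g-E_\lambda(g-\Pi g)-E_\lambda'v\in\cI_K(\cW).\qedhere
\]
\end{proof}

\subsection{Nonlinear equations}

In this subsection $\fT$ is a set of weights which satisfy $\pow$ and are $O(r^K)$. We assume that $\fT$ is finite if $\cE=\cA$, and at most countable if $\cE=\cW$. It may be empty. For $\cE=\cA$ the number $K$ is at our disposal, so the bound $O(r^K)$ is no restriction.

\begin{theorem}\label{thmFlat}
Let $F$ be an $n$-tuple of convergent power series, let $a$ be a tuple in $\cE$ with $a(0)=0$, and let $N\in\NN$. Let $g\in\cE^n$ be flat, with components in $\cI_\tau$ for all $\tau\in\fT$. Then there is a flat $h\in\cE^n$, with components in $\cI_\tau$ for all $\tau\in\fT$, such that
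\begin{equation}\label{eqSystem}
\partial h\equiv g+F(a,z^{-N}h)-F(a,0)\pmod{\cI_*}.
\end{equation}
\end{theorem}

\begin{proof}
We use the maximum norm on $\CC^n$. We may work on one domain on which all the assumed estimates for $g$ hold. For $\cE=\cW$ this follows from Lemma~\ref{lemMargin}.

In the variable $w$, the linear part of the system is $h'=Ah$, where $A$ has entries in $z^{-N}\cE$. By the Hukuhara--Turrittin theorem \cite[Chapter 3]{vdPS}, there are $p\ge1$ and $\hat P\in\mathrm{GL}_n(\CC((z^{1/p})))$ such that $h=\hat Pu$ transforms the formal linear system into $u'=(Q'+B_0)u$. Here $B_0$ is constant and $Q=\mathrm{diag}(q_1,\dots,q_n)$, with $q_i$ as in the previous subsection. Let $P$ be a truncation of $\hat P$ of sufficiently high order. Then $h=Pu$ transforms the full system into
\begin{equation}\label{eqGauge}
u'=Q'u+\tilde g+\big(B(w)+B_1(w,u)\big)u,\qquad\tilde g=-zP^{-1}g .
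\end{equation}
There are constants $b,m$ such that the following holds for large $t$. We have $|B|\le b$ and $|P^{\pm1}|\le e^{mt}$. The matrix $B_1$ is holomorphic for $|u|\le e^{-mt}$, vanishes at $u=0$, and has Lipschitz constant at most $e^{mt}$ in $u$.

Let $k^-$ be the largest level $k$ of a $q_i$ such that $r^k=o(\tau)$ for some $\tau\in\fT$, with $k^-=0$ if there is none. Then $k^-<K$. Let $k^+$ be the minimum of $K$ and of the levels exceeding $k^-$. The levels are rational, so $\pow$ gives
\begin{equation}\label{eqUpper}
\tau(r)=O(r^{k^+})\quad\text{for all }\tau\in\fT .
\end{equation}
Take $\Lambda=6(b+2)$, and take $M>m$ large enough for all the $q_i$. Since $g$ is flat, the choice of $k^-$ gives $\tilde g=O(e^{-2\psi})$.

Apply to each $q_i$ either Lemma~\ref{lemNarrow}, with $\theta=0$ and equal constant margins, if $\cE=\cA$, or Lemma~\ref{lemWide}, if $\cE=\cW$. We get a common domain $D$, a number $\varepsilon>0$ and a diagonal operator $U$ whose norm on $X_\chi(D)^n$ is at most $1/(2b+4)$ for all $\varepsilon$-slow $\chi$. We take $t_0$ so large that $\|\tilde g\|_0\le1$.

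On the closed unit ball of $X_0(D)^n$ we have $|B_1(w,u)|\le1$, and $u\mapsto(B+B_1(\cdot,u))u$ has Lipschitz constant at most $b+2$. So
\[
u\longmapsto U\big(\tilde g+(B+B_1(\cdot,u))u\big)
\]
is a contraction of this ball into itself. Its fixed point $u$ solves \eqref{eqGauge}, exactly if $\cE=\cA$ and modulo $\cI_K$ if $\cE=\cW$.

It remains to improve the decay of $u$. Put $\tilde B=B+B_1(\cdot,u)$. The operator $U\tilde B$ has norm at most $1/2$ on $X_\chi(D)^n$ for every $\varepsilon$-slow $\chi$, and
\[
u=\sum_{\nu\ge0}(U\tilde B)^\nu U\tilde g .
\]
Hence $u\in X_\chi(D)^n$ whenever $\tilde g\in X_\chi(D)^n$. As $\tilde g=O(e^{-2\psi})$, this is the case if $\tilde g=O(e^{-2\chi})$.

For any $j\in\NN$ we may take $\chi=j\max(t-t_j,0)$ with $t_j$ large. Thus $u$ is flat. For $\tau\in\fT$ we may take $\chi=c(\varphi_\tau(t)-\varphi_\tau(t_0))$ with $c>0$ small. This function is $\varepsilon$-slow by \eqref{eqUpper} and the bound $\varphi_\tau'(t)\le\varphi_\tau(t+1)$. So $h=Pu$ has all the required properties.
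\end{proof}

We shall apply the theorem to scalar equations of the form
\begin{equation}\label{eqScalar}
f^{(n)}=F\big(a,[f]_N,\dots,[f^{(n-1)}]_N\big),\qquad a(0)=0 .
\end{equation}
The \emph{residual} of a germ $f$ is the difference of the two sides.

\begin{corollary}\label{corScalar}
Suppose the residual of $f\in\cE$ in \eqref{eqScalar} is flat and lies in $\cI_\tau$ for all $\tau\in\fT$. Then there is a flat $h$, lying in all these ideals, such that the residual of $f+h$ lies in $\cI_*$.
\end{corollary}

\begin{proof}
If $n=0$, subtract the residual from $f$. If $n\ge1$, the equation for $(h,\partial h,\dots,\partial^{n-1}h)$ has the form \eqref{eqSystem}, once $z$ and the germs $[f^{(i)}]_N$ are added to $a$.
\end{proof}

\subsection{Series of flat functions}

The next lemma is the reason for introducing $\cW$.

\begin{lemma}\label{lemComplete}
Let $\tau_1,\tau_2,\dots$ be weights with $\tau_n=o(\tau_{n+1})$ and $\gamma(\tau_n)>1/K$. Let $g_n\in\cI_{\tau_n}(\cW)$. Then there is $g\in\cW$ such that $g-\sum_{m<n}g_m\in\cI_{\tau_n}(\cW)$ for every $n\ge1$.
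\end{lemma}

\begin{proof}
Write $\varphi_n=\varphi_{\tau_n}$. By Lemma~\ref{lemMargin} there is one domain $\Omega=\{t>0,\ |y|<\delta+\eta(t)\}$ on which, for $t$ large depending on $n$, the function $g_n$ is defined and $|g_n|\le e^{-c_n\varphi_n}$.

Fix $n\ge2$ and put $\phi=\varphi_1+\dots+\varphi_{n-1}$, so that $\phi=o(\varphi_n)$. We claim that there is a function $\tilde g_n$, holomorphic on $\Omega$, with
\[
\tilde g_n-g_n\in\cI_K,\qquad|\tilde g_n|\le2^{-n}e^{-\phi}\ \text{on }\Omega .
\]
By \eqref{eqGrowth} there is $A$ such that $\phi(t)\le\phi(T)+\frac A2\phi(T)e^{K(t-T)}$ for all $t$ and all large $T$. For such $T$ put $E(w)=\exp(-A\phi(T)e^{K(w-T)})$. Then $|E|e^\phi\le e^{\phi(T)}$ on $\Omega$.

Let $\rho(w)=\rho_0(t-T)$, where $\rho_0:\RR\to[0,1]$ is a fixed smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. With $dS$ denoting area measure, put
\[
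v(w)=\frac{E(w)}{\pi}\iint_\Omega\frac{g_n(s)\,\bar\partial\rho(s)}{E(s)(w-s)}\,dS(s),\qquad\tilde g_n=\rho g_n-v .
\]
Then $\tilde g_n$ is holomorphic on $\Omega$. For $t>T+1$ we have $\tilde g_n-g_n=-v=O(|E|)$, so this germ lies in $\cI_K$. Moreover,
\[
|v|e^\phi\le C\exp\big((1+Ae^K)\phi(T)-c_n\varphi_n(T)\big),\qquad
|\rho g_n|e^\phi\le\sup_{t\ge T}e^{\phi-c_n\varphi_n}.
\]
Both bounds tend to $0$ as $T\to\infty$, which proves the claim.

Put $g=g_1+\sum_{n\ge2}\tilde g_n$. Then
\[
g-\sum_{m<n}g_m=g_n+\sum_{2\le m\le n}(\tilde g_m-g_m)+\sum_{m>n}\tilde g_m .
\]
The first sum on the right lies in $\cI_K\subset\cI_{\tau_n}$, and the second is bounded by $e^{-\varphi_n}$.
\end{proof}

\section{Adjoining one series}\label{secAlg}

Throughout this section $R\subset\Fz$ is a closed subalgebra and $S:R\to\cE/\cI$ is a summation.

\subsection{Analytic functions over $R$}

Let $\hat y\in\Fz^n$. We consider maps with values in $\CC((z))$ of the form
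\begin{equation}\label{eqChart}
H(Y)=z^{-m}F(a,[Y]_N),\qquad Y\in\Fz^n,\quad j^NY=j^N\hat y .
\end{equation}
Here $m,N\in\NN$, $F\in\CC\{X,U\}$ is a convergent series in two groups of variables, and $a$ is a tuple in $R$ with $a(0)=0$. Two such maps are identified if they agree for all $Y$ which coincide with $\hat y$ to sufficiently high order.

One can always increase $N$, because $[Y]_N=z(b+[Y]_{N+1})$ with a constant $b\in\CC^n$ when $j^{N+1}Y=j^{N+1}\hat y$, and $z$ may be added to $a$. Hence these germs form a ring $\cO(\hat y)$. It contains $R$, $1/z$ and the coordinates $Y_i$.

If $H(\hat y)\in\Fz$, then $H$ has a representation with $m=0$. Indeed, if $m>0$ then $F(0)=0$. Write $a=z(\alpha+[a]_1)$ with $\alpha$ constant. The convergent series $F(z(\alpha+X),z(b+U))$ is divisible by $z$, so $m$ can be lowered by one. It follows that
\[
R_{\hat y}:=\{H(\hat y):H\in\cO(\hat y)\}\cap\Fz
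\]
is an algebra stable under $\Delta$ and under substitutions.

Given a lift $y$ of $\hat y$, we put $H^S(y)=z^{-m}F(Sa,[y]_N)\in(\cE/\cI)[1/z]$. The proof that this is well defined uses a finiteness argument familiar from \cite{DD}.

\begin{lemma}\label{lemWell}
The germ \eqref{eqChart} is zero if and only if $F(a,U)=0$ in $\CC[[z,U]]$. The element $H^S(y)$ depends only on the germ $H$.
\end{lemma}

\begin{proof}
Translation by $[\hat y]_N$ is an automorphism of $\CC[[z,U]]$. A nonzero element of this ring takes a nonzero value at some point $U=(z^{m_1},\dots,z^{m_n})$ with all $m_i$ arbitrarily large. This gives the first statement.

Increasing $N$ does not change $H^S(y)$. Hence, for the second statement, it suffices to show that $F(a,U)=0$ implies $F(Sa,[y]_N)=0$. Write $F=\sum_\alpha F_\alpha(X)U^\alpha$. Then $F_\alpha(a)=0$, and so $F_\alpha(Sa)=0$, for all $\alpha$. Let $\mathfrak a$ be the ideal generated by the $F_\alpha$ in the noetherian local ring $\CC\{X,U\}$. We have $F\in\mathfrak a+(U)^j$ for all $j$, hence $F\in\mathfrak a$ by Krull's intersection theorem. So $F$ is a finite combination of the $F_\alpha$ with convergent coefficients, and it vanishes at $(Sa,[y]_N)$.
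\end{proof}

The map $H\mapsto H^S(y)$ is a ring homomorphism which commutes with substitutions, and $H^S(y)$ has the expansion $H(\hat y)$. The chain rule provides $H_0,\dots,H_n\in\cO(\hat y)$ such that
\begin{equation}\label{eqChain}
\partial\big(H(\hat y)\big)=H_0(\hat y)+\sum_{i=1}^nH_i(\hat y)\,\partial\hat y_i,\qquad
\partial\big(H^S(y)\big)=H^S_0(y)+\sum_{i=1}^nH^S_i(y)\,\partial y_i .
\end{equation}
The same $H_i$ occur in both formulas because $S$ commutes with $\partial$.

We say that $\hat y$ is \emph{free over $R$} if $H(\hat y)=0$ implies $H=0$, for $H\in\cO(\hat y)$. The empty tuple is free, and subtuples of free tuples are free.

\begin{lemma}\label{lemImplicit}
If $\hat y$ is free over $R$ and $(\hat y,\hat v)$ is not, then $\hat v\in R_{\hat y}$.
\end{lemma}

\begin{proof}
Let $F(a,[Y]_N,[V]_N)$ be a nonzero germ which vanishes at $(\hat y,\hat v)$. Put $\hat u=[\hat y]_N$ and $\hat w=[\hat v]_N$, and write $F=\sum_jF_j(X,U)W^j$. By Lemma~\ref{lemWell}, some germ $F_j(a,[Y]_N)$ is nonzero. By freeness, $F_j(a,\hat u)\ne0$. So $F(a,\hat u,W)$ is a nonzero element of $\CC[[z,W]]$, and its zero $W=\hat w$ has finite multiplicity. Replacing $F$ by a derivative with respect to $W$, we may assume that
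\[
F(a,\hat u,\hat w)=0,\qquad F_W(a,\hat u,\hat w)\ \text{has finite order } e\ \text{in } z .
\]
Write $\hat w=w_0+z^{e+1}\hat w_1$, where $w_0=j^{e+1}\hat w$ and $\hat w_1(0)=0$. By Taylor's formula,
\[
0=F(a,\hat u,w_0)+z^{e+1}F_W(a,\hat u,w_0)\,\hat w_1+z^{2e+2}\,\hat w_1^2\,G(z,a,\hat u,\hat w_1),
\]
with $G$ convergent. The series $F_W(a,\hat u,w_0)$ has order $e$, so $F(a,\hat u,w_0)$ has order at least $2e+2$. Division by $z^{2e+1}$ gives
\[
b_0+b_1\hat w_1+z\,\hat w_1^2\,G(z,a,\hat u,\hat w_1)=0,
\]
where $b_0,b_1\in R_{\hat y}$, $b_0(0)=0$ and $b_1(0)\neq0$.

By the analytic implicit function theorem, the convergent series
\[
B_0+(b_1(0)+B_1)W+zW^2G(z,X,U,W)
\]
is a unit times $W-\Theta(z,X,U,B_0,B_1)$, for some convergent $\Theta$. Hence $\hat w_1=\Theta(z,a,\hat u,b_0,b_1-b_1(0))\in R_{\hat y}$, and so $\hat v\in R_{\hat y}$.
\end{proof}

\subsection{The minimal equation}

The \emph{order} of $\hat f\in\Fz$ over $R$ is the supremum $n\in\NN\cup\{\infty\}$ of the $m$ such that $(\hat f,\dots,\hat f^{(m-1)})$ is free over $R$. It can only decrease when $R$ is enlarged. If $n$ is finite, Lemma~\ref{lemImplicit} gives
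\begin{equation}\label{eqMinimal}
\hat f^{(n)}=F\big(a,[\hat f]_N,\dots,[\hat f^{(n-1)}]_N\big)
\end{equation}
with $F$ convergent and $a$ a tuple in $R$ such that $a(0)=0$. We call any such identity a \emph{minimal equation} of $\hat f$ over $R$.

\begin{proposition}\label{propStep}
Let $\hat f$ have order $n$ over $R$, and let $f\in\cE/\cI$ be a lift of $\hat f$. If $n=\infty$, then $S$ extends to a summation on $R\langle\hat f\rangle$ with $\hat f\mapsto f$. If $n<\infty$ and \eqref{eqMinimal} is a minimal equation, such an extension exists if and only if
\begin{equation}\label{eqMinimalS}
f^{(n)}=F\big(Sa,[f]_N,\dots,[f^{(n-1)}]_N\big)\quad\text{in }\cE/\cI .
\end{equation}
\end{proposition}

\begin{proof}
Condition \eqref{eqMinimalS} is clearly necessary. Suppose that $n$ is finite and that the condition holds. Put $\hat y=(\hat f,\dots,\hat f^{(n-1)})$ and $y=(f,\dots,f^{(n-1)})$. Since $\hat y$ is free, the rule $H(\hat y)\mapsto H^S(y)$ is well defined on $R_{\hat y}$. Its values lie in $\cE/\cI$, because we can take $m=0$ in \eqref{eqChart}. It is a homomorphism which extends $S$, is a right inverse of $\cB$, and commutes with $\Delta$ and with substitutions.

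By \eqref{eqMinimal} and \eqref{eqMinimalS}, this homomorphism sends $\hat f^{(i)}$ to $f^{(i)}$ for $0\le i\le n$. Now \eqref{eqChain} shows that $R_{\hat y}$ is stable under $\partial$ and that the homomorphism commutes with $\partial$. Thus $R_{\hat y}=R\langle\hat f\rangle$, and we have the extension.

If $n=\infty$, apply the same rule to the tuples $(\hat f,\dots,\hat f^{(m-1)})$ for all $m$, and take the union.
\end{proof}

\section{Right inverses for the asymptotic Borel map}\label{secMain}

\subsection{Simultaneous extension}

We consider two situations.
\begin{itemize}
\item[(A)] $\cE=\cA$, and $\fS$ consists of one weight satisfying $\pow$.
\item[(W)] $\cE=\cW$, and $\fS$ is a scale with $\gamma(\tau)>1/K$ for all $\tau\in\fS$.
\end{itemize}
Let $J=\fS\cup\{*\}$, where $*$ is a new largest element. In both situations the ideals $\cI_j$, $j\in J$, decrease as $j$ increases. A \emph{compatible system} is a family of summations $S_j:R_j\to\cE/\cI_j$, $j\in J$, such that
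\[
R_j\subset R_i\quad\text{and}\quad S_j\equiv S_i\pmod{\cI_i}\ \text{on }R_j,\qquad\text{whenever }i<j .
\]

\begin{proposition}\label{propHB}
For every compatible system there is a summation $S:\Fz\to\cE/\cI_*$ such that $S\equiv S_j\pmod{\cI_j}$ on $R_j$ for every $j\in J$.
\end{proposition}

\begin{proof}
By Zorn's lemma we may assume that the system is maximal under extension. It suffices to prove that $R_*=\Fz$.

Fix $\hat f\in\Fz$. Let $Z_j$ be the set of lifts $f\in\cE$ of $\hat f$ such that $S_j$ extends to $R_j\langle\hat f\rangle$ with $\hat f\mapsto f+\cI_j$. It is a union of cosets of $\cI_j$. Suppose we find $f\in\bigcap_jZ_j$. The corresponding extensions form a compatible system, since they are compatible on generators. Maximality then gives $\hat f\in R_*$. So we only have to show that $\bigcap_jZ_j\neq\emptyset$.

Let $n_j$ be the order of $\hat f$ over $R_j$. It is nondecreasing in $j$. If $n_j=\infty$, then $Z_j$ contains every lift. If $n_j<\infty$, fix a minimal equation over $R_j$, and choose representatives in $\cE$ of the sums $S_ja$ of its coefficients. This gives an equation $(E_j)$ of the form \eqref{eqScalar}, in which every lift of $\hat f$ has a flat residual. By Proposition~\ref{propStep}, $Z_j$ is the set of lifts whose residual lies in $\cI_j$. For $i\le j$ we have the following two facts.
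\begin{itemize}
\item[(a)] If $f\in Z_i$ and $n_j<\infty$, the residual of $f$ in $(E_j)$ lies in $\cI_i$. Indeed, the minimal equation over $R_j$ is an identity in $R_i\langle\hat f\rangle$, and we can apply the extension of $S_i$ to it.
\item[(b)] If $n_i=n_j$, then $Z_j\subset Z_i$. This is clear if both orders are infinite. Otherwise a minimal equation over $R_j$ is also one over $R_i$, and Proposition~\ref{propStep} applies.
\end{itemize}

Consider families $(f_i)_{i\in L}$, indexed by a possibly empty initial segment $L$ of $J$, such that
\[
f_i\in Z_i,\qquad f_j-f_i\in\cI_i\quad\text{for }i<j\text{ in }L .
\]
By Zorn's lemma there is a maximal one. If $*\in L$, then $f_*\in\bigcap_jZ_j$ and we are done. Assume that $*\notin L$.

There is a lift $f$ of $\hat f$ with $f-f_i\in\cI_i$ for all $i\in L$. This is clear if $L$ is empty or has a largest element. Otherwise we are in situation (W), and $L$ has an increasing cofinal sequence $(\tau_n)$. Apply Lemma~\ref{lemComplete} to $g_n=f_{\tau_{n+1}}-f_{\tau_n}$ and put $f=f_{\tau_1}+g$.

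Choose $j\in J\setminus L$ with $n_j$ minimal. We claim that there is a flat $h\in\bigcap_{i\in L}\cI_i$ with $f+h\in Z_j$. If $n_j=\infty$, take $h=0$. Otherwise, since $f\in Z_i$ for $i\in L$, fact (a) shows that the residual of $f$ in $(E_j)$ lies in $\cI_i$ for all $i\in L$. Apply Corollary~\ref{corScalar}, with $\fT$ an at most countable cofinal subset of $L$. As $\cI_*\subset\cI_j$, the claim follows.

For $i\notin L$ with $i\le j$ we have $n_i=n_j$, by minimality. So $f+h\in Z_i$ by (b). Setting $f_i=f+h$ for these $i$ enlarges the family, a contradiction.
\end{proof}

\subsection{Construction of the summations}

\begin{proof}[Proof of Theorem~\ref{thmScale}]
Choose $K$ with $\gamma(\tau)>1/K$ for all $\tau\in\fS$. The summations $c_\tau:\cF_\tau\to\cW/\cI_\tau$ of Lemma~\ref{lemCanon}, together with the ordinary sum on $R_*=\CC\{z\}$, form a compatible system in situation (W). Proposition~\ref{propHB} gives a summation $\Fz\to\cW/\cI_K$. By restriction of germs we get a summation
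\[
S_1:\Fz\longrightarrow\cA/\cI_K,\qquad S_1\equiv c_\tau\pmod{\cI_\tau}\ \text{on }\cF_\tau .
\]
Now $S_1$ and the ordinary sum on $\CC\{z\}$ form a compatible system in situation (A), for the weight $r^K$. A second application of Proposition~\ref{propHB} gives a summation $S:\Fz\to\cA$ with $S\equiv S_1\pmod{\cI_K}$. Since $\cI_K\subset\cI_\tau\subset\cA_\tau$, we have $S(\cF_\tau)\subset\cA_\tau$.
\end{proof}

To include multisummation we recall its description by B.~Malgrange and J.-P.~Ramis \cite{MR}; see also \cite{Loday}. Let $\mathbf A$ be the sheaf, on the circle of directions, of germs with an asymptotic expansion. Let $\mathbf A^k$ be the subsheaf of germs that are $O(e^{-c|z|^{-k}})$ for some $c>0$, and put $\mathbf A^\infty=0$. Arcs are taken on the universal cover of the circle. We need two results.
\begin{itemize}
\item The Borel map identifies the sections of $\mathbf A/\mathbf A^k$ over the whole circle with $\cF_k$. The section attached to a series is given by its local Gevrey lifts.
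\item (Relative Watson lemma.) If $0<k<k'\le\infty$, then $\mathbf A^k/\mathbf A^{k'}$ has no nonzero section over a closed arc of length $\pi/k$.
\end{itemize}

For $0<k\le\infty$, let $\cM_k$ be the set of series $\hat f$ for which there are levels $0<k_1<\dots<k_l=k$, with $k_1<\infty$, and sections $f_j$ of $\mathbf A/\mathbf A^{k_{j+1}}$, $0\le j<l$, with the following properties. The section $f_0$ is defined on the whole circle and has expansion $\hat f$. For $j\ge1$, the section $f_j$ is defined on $[-\pi/(2k_j),\pi/(2k_j)]$ and agrees there with $f_{j-1}$ modulo $\mathbf A^{k_j}$. The elements of $\cM_\infty$ are the series multisummable in the direction $0$, and for them $f_{l-1}$ is the multisum.

Additional levels can always be inserted, by restricting and reducing the given sections. For given levels the $f_j$ are unique, by the two results above. The operations of Subsection~\ref{subsSumm} act on the quotient sheaves. It follows that the $\cM_k$ are closed subalgebras which decrease with $k$, that $\cF_k\subset\cM_k$ for finite $k$, and that $\hat f\mapsto f_{l-1}$ respects the operations.

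\begin{proof}[Proof of Theorem~\ref{thmGevrey}]
(ii)$\Rightarrow$(i), with the last assertion. Choose $K_0<K$ with $1/K_0\le\inf\Sigma$, and let $\fS=\{r^k:0<k\le K_0\}$.

Let $k\le K$ and $\hat f\in\cM_k$. The section $f_{l-1}$ is defined near the arc $[-3\delta/2,3\delta/2]$, whose length is less than $\pi/k$. On this arc it is represented by a single holomorphic function. To see this, glue local representatives by a partition of unity in $y$. The $\bar\partial$ of the result is $O(\exp(-ce^{kt}))$. Remove it by the Cauchy integral used in Lemma~\ref{lemComplete}, with $E=\exp(-\lambda e^{kw})$ and $\lambda>0$ small. The representative is unique modulo $\cI_k$.

We thus have summations $\cM_k\to\cW/\cI_k$ for $k\le K$, which extend the maps $c_k$. Those with $k\le K_0$, together with $R_*=\cM_K$, form a compatible system in situation (W). As in the previous proof we obtain $S_1:\Fz\to\cA/\cI_K$. On $\cM_\infty$ it agrees with multisummation modulo $\cI_K$. We may therefore apply Proposition~\ref{propHB} in situation (A) to $S_1$ and to multisummation on $R_*=\cM_\infty$. The resulting summation extends multisummation and sends $\cF_k$ into $\cA_k$ for every $k\le K_0$.

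(i)$\Rightarrow$(ii). We use the propagation theorem of A.~Fruchard and C.~Zhang \cite{FZ}: a bounded holomorphic function on an open sector which has a Gevrey expansion of order $s$ along one ray of the sector has such an expansion on every proper subsector. The divergent series
\begin{equation}\label{eqE}
\hat e=\sum_{n\ge2}(\log n)^nz^n
\end{equation}
lies in $\cF_k$ for all $k>0$. Suppose that (i) holds and $\inf\Sigma=0$. Then $S\hat e$ is bounded on some sector, and so it has Gevrey asymptotics of arbitrarily small order on one fixed subsector. Hence $\hat e$ is $k$-summable in the direction $0$ for some large $k$. This means in particular that
\[
\sum_{n\ge2}\frac{(\log n)^n\zeta^n}{\Gamma(1+n/k)}\le Ce^{A\zeta^k},\qquad\zeta>0 .
\]
Keeping only the $n$th term and taking $\zeta=n^{1/k}$, we find that $\log n$ is bounded. This is absurd.
\end{proof}

\subsection{The extension property}

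\begin{lemma}\label{lemFree}
Let $L$ be a nonzero linear differential operator with polynomial coefficients, and let $\hat e$ be the series \eqref{eqE}. Then $L\hat e$ has infinite order over $\CC\{z\}$.
\end{lemma}

\begin{proof}
We first show that a series $\hat f\in\bigcap_k\cF_k$ of finite order $n$ over $\CC\{z\}$ converges. This is clear if $n=0$. Otherwise take a minimal equation \eqref{eqMinimal} with $N\geq1$, and fix $k>N$. Apply (F1) and Corollary~\ref{corScalar}, with $\fT=\{r^k\}$, after a rotation of the variable. In every direction we obtain a solution of the equation which has $\hat f$ as its Gevrey expansion of order $1/k$.

Where two such solutions overlap, let $u$ be the vector formed by their difference and its first $n-1$ derivatives. Then $|\partial u|\le C|z|^{-N}|u|$ and $u=O(e^{-c|z|^{-k}})$. Gronwall's inequality along rays gives $u=0$. So the solutions glue to a bounded holomorphic function on a punctured disc, and $\hat f$ converges.

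Now suppose that $L\hat e$ has finite order. It lies in $\bigcap_k\cF_k$, so it converges. Then $\hat e$ satisfies a nontrivial linear equation over $\CC\{z\}$ and so has finite order. Hence $\hat e$ converges, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmExt}]
(i)$\Rightarrow$(ii). The given summation on $R_*=R$ and the summation $c_\tau:\cF_\tau\to\cA/\cI_\tau$ form a compatible system in situation (A). Apply Proposition~\ref{propHB} and restrict the result to $\cF_\tau$.

(ii)$\Rightarrow$(iii). Let $L\neq0$ be such an operator and let $g\in\cI_\tau$. Since $\tau=O(r^k)$ for some $k$, the series $\hat e$ lies in $\cF_\tau$. Choose a lift $e\in\cA_\tau$. By Lemma~\ref{lemFree} and Proposition~\ref{propStep}, there is a summation on $\CC\{z\}\langle L\hat e\rangle$ which sends $L\hat e$ to $Le+g$. Its values lie in the closed algebra $\cA_\tau$. Extend it to $S:\cF_\tau\to\cA_\tau$. Then $h=S\hat e-e$ lies in $\cI_\tau$ and $Lh=g$.

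(iii)$\Rightarrow$(i). Suppose $\pow$ fails for $k=a/b$, with $a,b$ positive integers. Then $\limsup\tau(r)/r^k=\infty$, and there are $A>0$ and $r_n\to\infty$ with $\tau(r_n)\le Ar_n^k$. Put $\xi=z^{-k}$, so that $\partial_\xi=-k^{-1}z^{k+1}\partial$. The operator $L=(-\partial_\xi)^b-1$ has polynomial coefficients in $z$. It factors as $(\partial_\xi+1)L_1$, where $L_1$ is a polynomial in $\partial_\xi$.

Take $g$ as in (F3), with $\varepsilon=1/(2A)$. Suppose that $Lh=g$ with $h\in\cI_\tau$. On the positive axis, $v=L_1h$ satisfies $\partial_\xi(e^\xi v)=e^\xi g>0$. For $r_n^k-1\le\xi\le r_n^k$ we have $e^\xi g\ge\exp(r_n^k/2-1)$. Therefore $|e^\xi v|\to\infty$ as $\xi\to\infty$. On the other hand $v=O(e^{-c\tau(1/z)})$, so $e^\xi v\to0$ along a sequence on which $\tau(r)/r^k\to\infty$. This is a contradiction.
\end{proof}

\subsection{Application to ultradifferentiable classes}

We first observe that the summations can be chosen real.

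\begin{remark}\label{remReal}
In Theorems~\ref{thmGevrey} and~\ref{thmScale} one can arrange that $S\hat f$ is real on the positive axis for all $\hat f\in\RR[[z]]$. Put $f^\sharp(z)=\overline{f(\bar z)}$. Repeat the proofs with real series, real convergent series $F$, and germs satisfying $f^\sharp=f$. Lifts, and the germ $g$ of Lemma~\ref{lemComplete}, are made real by averaging with their images under $\sharp$. Multisums of real series are real by uniqueness. Section~\ref{secAlg} holds verbatim over $\RR$.

Only Theorem~\ref{thmFlat} needs a comment. The formal decomposition of the linear system according to the exponential parts $q$ is unique, so $\sharp$ exchanges the summands for $q$ and $q^\sharp$. If $q\ne q^\sharp$, choose conjugate bases in them. If $q=q^\sharp$, take the lattice spanned by the columns of $\hat P$ in that summand and add its conjugate. The sum is stable under $\sharp$ and under the connection twisted by $q$, and it has a real basis. In this way we get $P^\sharp=P\Pi_0$ for a permutation matrix $\Pi_0$, with $B$ still bounded. The system \eqref{eqGauge} then commutes with the isometric involution $\iota u=\Pi_0u^\sharp$. Replace $U$ by $(U+\iota U\iota)/2$. The fixed point now satisfies $\iota u=u$, that is, $h^\sharp=h$.

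Finally, extend $S$ from $\RR[[z]]$ to $\Fz$ by complex linearity. It commutes with complex substitutions, as one sees by separating real and imaginary parts of the coefficients.
\end{remark}

\begin{corollary}\label{corSmooth}
Let $s_0>1$. There is an algebra $\mathcal Q$ of germs of real smooth functions at $0\in\RR$ with the following properties.
\begin{itemize}
\item[(i)] $\mathcal Q$ contains the analytic germs, and is stable under derivation, under $f\mapsto(f-f(0))/x$, and under substitution into convergent power series.
\item[(ii)] The Taylor map $\mathcal Q\to\RR[[x]]$ is bijective.
\item[(iii)] For every $s\ge s_0$, a germ $f\in\mathcal Q$ belongs to the Gevrey class $G^s$ as soon as $|f^{(p)}(0)|\le C^{p+1}p!^s$ for some $C$ and all $p$.
\end{itemize}
\end{corollary}

\begin{proof}
Take a real summation $S$ as in Theorem~\ref{thmGevrey}, with $\Sigma=[s_0-1,\infty)$. To $\hat f\in\RR[[x]]$ associate the germ equal to $(S\hat f)(x)$ for $x>0$, to $\hat f(0)$ at $0$, and to $\big(S(\hat f(-z))\big)(-x)$ for $x<0$. It is smooth, with Taylor series $\hat f$. Let $\mathcal Q$ be the set of these germs.
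\end{proof}

Thus $\mathcal Q$ is quasianalytic, and yet its Borel map is onto. By contrast, Carleman's theorem says that the Borel map of a quasianalytic Denjoy--Carleman class strictly containing the analytic germs does not even reach all series of the corresponding growth \cite{ThilliezQA}. Theorem~\ref{thmScale} gives the analogue of the corollary for any scale of weights.

\subsection{Two limitations}

Let $\hat b=\sum_{n\ge0}(-1)^nn!\,z^{n+1}$ be Euler's series. It solves $z^2\partial\hat b+\hat b=z$. The homogeneous solution $e^{1/z}$ is unbounded on the positive axis, so every summation sends $\hat b$ to
\[
b(z)=\int_0^\infty\frac{e^{-s/z}}{1+s}\,ds .
\]
The continuation of $b$ is bounded near $0$ on proper subsectors of $|\arg z|<3\pi/2$, and unbounded on larger sectors. For the same reason, every summation sends $\hat b(z^k)$ to $b(z^k)$, for each integer $k\ge1$. So no sector can carry the sums of all series, or even of all Gevrey series of order $1$.

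Nor can one add composition to the list of operations.

\begin{proposition}
No summation $S:\Fz\to\cA$ satisfies $S\big(\hat f(z^2)\big)(z)=(S\hat f)(z^2)$ for all $\hat f$.
\end{proposition}

\begin{proof}
Suppose that $S$ does. Put $\hat f=\sum_{n\ge0}\hat b(z^{2^n})$ and $f=S\hat f$. Then $f(z^2)=f(z)-b(z)$. If $f$ is bounded and holomorphic near $0$ for $|\arg z|<\alpha\le\pi$, this identity shows that the same is true for $|\arg z|<2\alpha$. So it is true for $|\arg z|<2\pi$.

As $f(0)=0$, we have $f(x)=\sum_{n\ge0}b(x^{2^n})$ for small $x>0$. For $p\ge1$, the difference between $b(x)$ and the terms of $\hat b$ of degree less than $p$ is at most $p!\,x^p$ in modulus. The corresponding difference for $b(x^{2^n})$ is therefore at most $p!\,x^{\max(p,2^n)}$. For $f$ it is at most $(p+1)!\,x^p$, if $x$ is small.

By \cite{FZ}, $f$ has Gevrey asymptotics of order $1$ on proper subsectors of $|\arg z|<2\pi$. Watson's lemma gives $f(e^{2\pi i}z)=f(z)$, so $\hat f$ converges. Then $\hat b=\hat f(z)-\hat f(z^2)$ converges too, which is false.
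\end{proof}

We do not know whether a summation of all series can be invariant under the analytic changes of variable tangent to the identity.

\end{document}
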